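\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,bbm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Rep}{\underline{Rep}}
\newcommand{\Rab}{\underline{Rep}^{ab}}
\newcommand{\cD}{\mathcal D}
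\newcommand{\cO}{\mathcal O}
\newcommand{\bO}{\mathbb O}
\newcommand{\sA}{\mathsf A}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}
\newcommand{\bm}{\mathbf m}
\newcommand{\Vt}{V^{\underline{\otimes}t}}

\begin{document}
\title{Schur--Weyl duality for Deligne categories in all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entova Aizenbud proved that a localized parabolic category $\cO$ for $\gl(V)$ is a Serre quotient of the abelian envelope of Deligne's category $\Rep(S_t)$. We show that this is the level one case of a duality which holds in every level, finite or infinite.

For any $t\in\bC$ and any unital vector space $V$ of dimension at least two, a Drinfeld functor makes a localized parabolic category $\cO$ for the Yangian $Y(\gl(V))$ a Serre quotient of the category of modules over the degenerate affine Hecke algebra of rank $t$. The same holds for each cyclotomic quotient and the corresponding truncated Yangian. For infinite-dimensional $V$ the functor is an equivalence. We also describe the Yangian category before localization, and classify the simple Hecke modules for every $t$.
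\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Deligne's categories $\Rep(S_t)$, $t\in\bC$, interpolate the representation categories of the symmetric groups \cite{D}. Each has an abelian envelope $\Rab(S_t)$ \cite{CO}. A vector space $V$ with a chosen non-zero vector $\mathbbm 1$ is called unital. It has a complex tensor power $\Vt$, which is an ind-object of $\Rep(S_t)$ with an action of $\gl(V)$ \cite{E,EA1}.

The main theorem of Entova Aizenbud \cite{EA1} concerns the functor $\Hom(\,\cdot\,,\Vt)$. Its values lie in a parabolic category $\cO^{\mathfrak p}_{t,V}$ for $\gl(V)$. After finite-dimensional modules are factored out, it is exact and presents its target as a Serre quotient of $\Rab(S_t)^{op}$. In \cite{EA2} she shows that for $V=\bC^\infty$ it is an anti-equivalence. More recently Day and Kujawa \cite{DK}, following work of Harman and of Ryba \cite{R}, related the same parabolic category to interpolated Schur algebras.

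Classical Schur--Weyl duality is the first member of a family. Drinfeld \cite{Dr} replaced $S_n$ by the degenerate affine Hecke algebra and $\gl(V)$ by its Yangian; see also \cite{A,KN,BI}. The cyclotomic quotients give the higher levels \cite{BK}. In complex rank, Etingof \cite{E} defined modules over the degenerate affine Hecke algebra, and Mathew \cite{Ma} studied the simple ones for transcendental $t$. The introduction of \cite{EA1} proposes a functor from these modules to Yangian modules of parabolic type, and leaves its study for the future. Interpolation in higher levels is also among the directions suggested in \cite{DK}. We know of no earlier duality theorem of this kind beyond level one.

Here we prove the duality in all levels and for all $t$. The argument of \cite{EA1} compares the two sides block by block, using explicit descriptions of the blocks. We do not have such descriptions, and instead compute the images of the free Hecke modules.

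\subsection{Summary of results}
Fix $t\in\bC$ and a polynomial $f$ which is either zero or monic of positive degree. The \emph{level} is $\ell=\deg f$, with $\ell=\infty$ for $f=0$. Fix a basis $v_0=\mathbbm 1,v_1,\dots,v_m$ of $V$, where $m=\infty$ is allowed. The letters $\alpha,\beta$ denote finitely supported sequences $(\alpha_1,\dots,\alpha_m)$ in $\bZ_+=\{0,1,\dots\}$, and $|\alpha|=\sum\alpha_j$.

The Hecke algebra $H_n^f$ is generated by $\bC[S_n]$ and $y_1,\dots,y_n$, with relations $\sigma y_p\sigma^{-1}=y_{\sigma(p)}$ and
\begin{equation}\label{eq:hecke}
[y_p,y_q]=(y_p-y_q)s_{pq},\qquad f(y_p)=0 .
\end{equation}
Here $s_{pq}$ is the transposition. These relations make sense in complex rank (Definition \ref{def:H}). We write $\Mod(H_t^f)$ for the category of $H_t^f$-modules in $\Ind\Rab(S_t)$. We write $\Rab(H_t^f)$ for the full subcategory of those modules which lie in $\Rab(S_t)$.

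On the other side is the Yangian $Y=Y(\gl(V))\supset\mathcal U(\gl(V))$, with generating series $T_{ij}(u)$, $0\le i,j\le m$.

\begin{definition}\label{def:O}
The category $\bO^f_{t,V}$ consists of the $Y$-modules $W$ with the following properties.
\begin{enumerate}[label=(O\arabic*)]
\item $W=\bigoplus_\alpha W_\alpha$, where $E_{jj}$ acts on $W_\alpha$ by $\alpha_j$ for $j\geq1$, and $E_{00}$ acts by $t-|\alpha|$.
\item Each series $f(u)T_{ij}(u)$ acts as a polynomial in $u$.
\item For $j\ge1$, the series $T_{jj}(u)$ acts on $W_\alpha$ as $P(u+1)P(u)^{-1}$, for a monic polynomial $P$ of degree $\alpha_j$ whose coefficients are commuting operators on $W_\alpha$.
\end{enumerate}
The full subcategory $\cO^f_{t,V}$ consists of the modules which are finitely generated over $\gl(V)$.
\end{definition}

Call $W$ \emph{polynomial} if it is a sum of polynomial $\gl(V)$-modules. For $W\in\cO^f_{t,V}$ and $2\le\dim V<\infty$, this means that $W$ is finite-dimensional. Let $\widehat\cO^f_{t,V}$ and $\widehat\bO^f_{t,V}$ be the Serre quotients by the polynomial modules. In Section \ref{sec:functor} we define an action of $Y$ on
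\[
F(M)=F_V(M)=\Hom(\mathbf 1,M\otimes\Vt),\qquad M\in\Mod(H_t^f).
\]
We write $\widehat F$ for $F$ followed by the quotient functor.

\begin{introtheorem}\label{th:main}
Let $t\in\bC$ and $2\le\dim V\le\infty$.
\begin{enumerate}[label=(\alph*)]
\item The functor $\widehat F:\Rab(H_t^f)\to\widehat\cO^f_{t,V}$ is exact and essentially surjective. It induces an equivalence
\[
\Rab(H_t^f)/\Ker\widehat F\ \xrightarrow{\ \sim\ }\ \widehat\cO^f_{t,V}.
\]
\item If $\dim V=\infty$, then $\widehat F$ is an equivalence, and $F$ is fully faithful before localization.
\item The same statements hold for $\widehat F:\Mod(H_t^f)\to\widehat\bO^f_{t,V}$. In this version $\dim V=1$ is also allowed.
\end{enumerate}
\end{introtheorem}

For $f(u)=u$ we have $\Rab(H_t^f)=\Rab(S_t)$, $\cO^f_{t,V}=\cO^{\mathfrak p}_{t,V}$ and $F(M^*)=\Hom(M,\Vt)$. So the main theorem of \cite{EA1} and the anti-equivalence of \cite{EA2} are the case $f(u)=u$. We do not use those two results. The case $f=0$ is the Yangian duality proposed in \cite{EA1}. The bound $\dim V\geq 2$ in (a) is necessary (Remark \ref{rem:dim1}).

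Theorem \ref{th:main} rests on a description of the category before localization. We have $\Vt=\bigoplus_\alpha C^\alpha$, where $C^\alpha$ interpolates a Young permutation module. Let $\sH C^\alpha$ be the free $H_t^f$-module on $C^\alpha$. The full subcategory $\mathcal S^f_{t,V}$ on these modules interpolates the degenerate affine or cyclotomic Schur algebra.

\begin{introtheorem}\label{th:schur}
For any $V$, the functor $F$ is fully faithful on $\mathcal S^f_{t,V}$, and the modules $F(\sH C^\alpha)$ are projective generators of $\bO^f_{t,V}$. The category $\bO^f_{t,V}$ is equivalent to the category of right $\mathcal S^f_{t,V}$-modules.
\end{introtheorem}

In level one this is close to the results of \cite{R,DK}.

Finally, let $\mathcal R_0$ be the set of rational functions $P(u+1)/P(u)$ with $P$ monic. Let $\mathcal R$ be the set of products $\frac{u-a}{u-b}R_0(u)$ with $a,b\in\bC$ and $R_0\in\mathcal R_0$. For $R\in\mathcal R$ write $R=1+c(R)u^{-1}+\cdots$.

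\begin{introtheorem}\label{th:simple}
For every $t\in\bC$, the simple objects of $\Rab(H_t^0)$ are in bijection with the sequences $(R,P_1,P_2,\dots)$ such that $R\in\mathcal R\setminus\mathcal R_0$, the $P_i$ are monic polynomials, almost all equal to $1$, and
\begin{equation}\label{eq:degree}
c(R)+\sum_{i\ge1}(i+1)\deg P_i=t .
\end{equation}
For $2\le\dim V<\infty$, such an object lies in $\Ker\widehat F_V$ if and only if $P_i\neq1$ for some $i\ge\dim V$.
\end{introtheorem}

This determines the kernel in Theorem \ref{th:main}(a). In contrast to \cite{Ma}, the parameter $t$ need not be transcendental.

\subsection{Structure of the paper}
Section \ref{sec:notation} fixes notation, and Section \ref{sec:classical} recalls the Drinfeld functor in integer rank. Sections \ref{sec:deligne} and \ref{sec:O} treat the Hecke side and the Yangian side. In Section \ref{sec:functor} we construct $F$ and prove Theorem \ref{th:schur}. Theorems \ref{th:main} and \ref{th:simple} are proved in Section \ref{sec:duality}. Three technical proofs are given in Appendix \ref{app}.

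\section{Notation and definitions}\label{sec:notation}
We work over $\bC$. We put $U=\operatorname{span}(v_j:j\ge1)$ and
\[
\Lambda=\{\alpha:\ t-|\alpha|\notin\bZ_+\}.
\]
For $m=\infty$ all matrices have finitely many non-zero entries, and $Y$ is the union of the Yangians of finite rank.

\subsection{Serre quotients}
The following lemma is standard.

\begin{lemma}\label{lem:serre}
Let $\mathcal A$ be an abelian category with direct sums. Let $\mathcal S$ be a small full subcategory of projective objects $Q$ for which $\Hom(Q,\cdot\,)$ commutes with direct sums. Then $h:X\mapsto\Hom(\,\cdot\,,X)|_{\mathcal S}$ induces an equivalence from $\mathcal A/\Ker h$ to the category of right $\mathcal S$-modules.
\end{lemma}
\begin{proof}
The functor $h$ is exact and commutes with sums. It has a left adjoint $g$, which sends $h(Q)$ to $Q$. The unit $\mathrm{id}\to hg$ is an isomorphism on the modules $h(Q)$, hence on all modules, by taking presentations. So the kernel and cokernel of the counit lie in $\Ker h$, and $g$ induces a quasi-inverse.
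\end{proof}

Let $\mathcal A'\subset\mathcal A$ be a full subcategory closed under subquotients and finite sums, and let $\mathcal K\subset\mathcal A$ be a Serre subcategory. By the definition of morphisms in a Serre quotient,
\begin{equation}\label{eq:ff}
\mathcal A'/(\mathcal A'\cap\mathcal K)\longrightarrow\mathcal A/\mathcal K\quad\text{is fully faithful.}
\end{equation}

\subsection{Yangians}
We follow \cite{Mo}. The algebra $Y$ is generated by the coefficients of $T_{ij}(u)=\delta_{ij}+\sum_{r\ge1}T_{ij}^{(r)}u^{-r}$, subject to
\begin{equation}\label{eq:rtt}
(u-u')[T_{ij}(u),T_{kl}(u')]=T_{kj}(u)T_{il}(u')-T_{kj}(u')T_{il}(u).
\end{equation}
The elements $E_{ij}=T^{(1)}_{ij}$ span $\gl(V)$, and
\begin{equation}\label{eq:adj}
[E_{ij},T_{kl}(u)]=\delta_{jk}T_{il}(u)-\delta_{il}T_{kj}(u).
\end{equation}
The coproduct is $T_{ij}(u)\mapsto\sum_kT_{ik}(u)\otimes T_{kj}(u)$. For $b\in\bC$, a $\gl(V)$-module $N$ gives an evaluation module $N(b)$, with $T_{ij}(u)=\delta_{ij}+E_{ij}/(u-b)$. We filter $Y$ by $\deg T_{ij}^{(r+1)}=r$. Then $\gr Y=\mathcal U(\gl(V)[z])$, and $T_{ij}^{(r+1)}$ has symbol $E_{ij}z^r$.

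For fixed $j$, the $T_{jj}^{(r)}$ generate a polynomial algebra $Z_j$. Define
\[
\phi_k:Z_j\to\bC[x_1,\dots,x_k]^{S_k},\qquad T_{jj}(u)\mapsto\prod_{p=1}^k\Big(1+\frac1{u-x_p}\Big),
\]
and put $J_{j,k}=\Ker\phi_k$. The image of $T_{jj}^{(r+1)}$ is $\sum_p x_p^r$ plus terms of lower degree (cf.\ \cite{BI}). So $\phi_k$ is filtered and $\gr\phi_k$ is surjective. It follows that $\phi_k$ is surjective and
\begin{equation}\label{eq:grJ}
\gr J_{j,k}=\Ker(\gr\phi_k).
\end{equation}
Taking $P(u)=\prod_p(u-x_p)$, we see that (O3) says exactly that $J_{j,\alpha_j}W_\alpha=0$ for all $j\geq1$.

\section{The classical Drinfeld functor}\label{sec:classical}
The elements $x_p=y_p-\sum_{q<p}s_{qp}$ of $H_n^0$ commute. Up to sign they are the usual polynomial generators \cite[Section 1]{KN}. Symmetric polynomials in $x_1,\dots,x_k$ commute with $S_k$. By the basis theorem, the monomials $x_1^{a_1}\cdots x_n^{a_n}$ with all $a_p<\ell$ form a basis of $H_n^f$ as a right $\bC[S_n]$-module (see \cite{BK,K}).

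For an $H_n^f$-module $M$, the formula
\begin{equation}\label{eq:drinfeld}
T_{ij}^{(r+1)}=\sum_p y_p^{\,r}\otimes E_{ij}^{(p)}
\end{equation}
defines an action of $Y$ on $(M\otimes V^{\otimes n})^{S_n}$. Here $E_{ij}^{(p)}$ acts on the $p$-th factor of $V^{\otimes n}$. This is Drinfeld's construction in the form of \cite[Proposition 1.2]{KN}, whose $y_p$ is our $-y_p$.

\begin{lemma}\label{lem:classical}
This module satisfies (O1) with $t=n$, (O2) and (O3).
\end{lemma}
\begin{proof}
Condition (O1) is clear. For $r\geq1$, the coefficient of $u^{-r}$ in $f(u)T_{ij}(u)$ acts as $\sum_py_p^{r-1}f(y_p)\otimes E_{ij}^{(p)}=0$. This is (O2).

Fix $\alpha$ and $j$, and put $k=\alpha_j$. Choose a basis tensor of weight $\alpha$ which has $v_j$ in the first $k$ places. Taking its coefficient embeds the weight space into $M^{S_k}$. Under this embedding $T_{jj}(u)$ becomes $1+\sum_{p\le k}a_p$, where $a_p=(u-y_p)^{-1}$. For $w\in M^{S_k}$ and $q\le k$,
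\[
(u-x_q)a_qw=w+\sum_{p<q}s_{pq}a_qw=\Big(1+\sum_{p<q}a_p\Big)w .
\]
By induction on $q$, we get $(1+\sum_{p\le q}a_p)w=\prod_{p\le q}(1+(u-x_p)^{-1})w$. For $q=k$ this gives (O3).
\end{proof}

\section{Deligne category and Hecke modules}\label{sec:deligne}

\subsection{General description}
Let $\mathcal C$ be Deligne's category over $\bC[\tau]$ with parameter $\tau$, with direct sums adjoined. We can specialize it at $\tau=t$. We can also evaluate it \emph{in rank $n$}, that is, in $S_n$-modules.

The object $\Delta_k$ becomes in rank $n$ the permutation module on the injections $\{1,\dots,k\}\to\{1,\dots,n\}$. A \emph{permutation object} is a direct sum of objects $\Delta_k^\Gamma$ with $\Gamma\subset S_k$. Permutation objects are closed under tensor products, and each $\Delta_k^\Gamma$ is self-dual. The morphisms $\Delta_k^\Gamma\to\Delta_{k'}^{\Gamma'}$ form a free $\bC[\tau]$-module. It has an \emph{orbit basis}, which in large rank gives the characteristic functions of the $S_n$-orbits on pairs of basis vectors \cite[Section 2]{D}. This has two consequences for permutation objects.
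\begin{enumerate}[label=(I\arabic*)]
\item A morphism which vanishes in all large ranks is zero.
\item An equivariant formula whose matrix coefficients depend only on the type of the orbit, and not on $n$, defines a morphism in $\mathcal C$, provided each summand maps to finitely many summands.
\end{enumerate}

We use the following permutation objects, described here in rank $n$.
\begin{itemize}
\item $\fh=\Delta_1$ has basis $e_1,\dots,e_n$.
\item $C^\alpha$ has as basis the colourings $c:\{1,\dots,n\}\to\{0,\dots,m\}$ which take the value $j$ exactly $\alpha_j$ times for each $j\ge1$.
\item $\sA=\bigoplus_d\sA_d$ is the graded algebra $\bC[\bar y_1,\dots,\bar y_n]/(\bar y_1^\ell,\dots,\bar y_n^\ell)$, with its monomial basis. For $\ell=\infty$ there are no relations.
\end{itemize}

\subsection{Abelian envelope}
Put $\cD_t=\Rab(S_t)$. We use these facts from \cite{CO} and \cite[Section 4]{EA1}. The category $\cD_t$ is a rigid abelian tensor category whose objects have finite length, and $\Rep(S_t)$ is a full tensor subcategory. There are enough projectives, and they all lie in $\Rep(S_t)$. If $t\notin\bZ_+$, then $\cD_t$ is semisimple. If $t\in\bZ_+$, an indecomposable object of $\Rep(S_t)$ is projective exactly when it vanishes in rank $t$.

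\begin{lemma}\label{lem:proj}
For $\alpha\in\Lambda$, the object $C^\alpha$ is projective in $\Ind\cD_t$. If $m=\infty$, every non-zero ind-object receives a non-zero morphism from some $C^\alpha$ with $\alpha\in\Lambda$.
\end{lemma}
\begin{proof}
If $t\in\bZ_+$ and $|\alpha|>t$, then $C^\alpha$ vanishes in rank $t$. This proves the first claim.

For the second, it suffices to treat $0\ne X\in\cD_t$. Take $k>|t|$. The object $\Delta_k\otimes X$ is non-zero, so it receives a non-zero map from some $\Delta_j$. By duality there is a non-zero map $\Delta_k\otimes\Delta_j\to X$. Its source is a sum of objects $\Delta_r=C^{(1^r)}$ with $r\ge k$.
\end{proof}

\subsection{Hecke modules}
For a permutation object $X$, the formula $e_p\otimes e_q\otimes x\mapsto s_{pq}x$, with $s_{pp}=1$, defines a morphism $\fh\otimes\fh\otimes X\to X$ by (I2). It is natural in $X$ by (I1). At $\tau=t$ it extends uniquely to a natural transformation on $\Ind\cD_t$, since every object has a presentation by sums of projective objects of $\Rep(S_t)$.

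Given $y:\fh\otimes M\to M$, we write $y_p$ for $y(e_p\otimes\cdot\,)$. An expression in the $y_p$ and $s_{pq}$ with $k$ indices denotes a morphism $\fh^{\otimes k}\otimes M\to M$. Repeated and omitted indices are interpreted through the maps $e_p\mapsto e_p\otimes e_p$ and $e_p\mapsto1$.

\begin{definition}\label{def:H}
An \emph{$H_t^f$-module} is an object $M\in\Ind\cD_t$ with a morphism $y:\fh\otimes M\to M$ satisfying \eqref{eq:hecke}.
\end{definition}

Kernels, cokernels and sums of modules are computed in $\Ind\cD_t$.

\begin{remark}
Put $L_p=\sum_{q\ne p}s_{pq}$ and $\tilde y_p=y_p-\frac12L_p$. For any $y$ we have
\[
[\tilde y_p,\tilde y_q]-\tfrac14[L_p,L_q]=[y_p,y_q]-(y_p-y_q)s_{pq}.
\]
So for $f=0$ our relation is Drinfeld's relation $[\tilde y_p,\tilde y_q]=\frac14[L_p,L_q]$. Up to rescaling, this is the relation interpolated in \cite{E,Ma}.
\end{remark}

\begin{proposition}\label{prop:pbw}
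Let $X$ be a permutation object. There is a morphism $y:\fh\otimes\sA\otimes X\to\sA\otimes X$ in $\mathcal C$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item It raises the degree in $\sA$ by at most one, and its component of degree one is multiplication by $\bar y_p$.
\item At $\tau=t$, and in each rank $n$, it makes $\sA\otimes X$ the free Hecke module on $X=\sA_0\otimes X$.
\end{enumerate}
\end{proposition}
The proof is in Appendix \ref{app:pbw}. We denote this module by $\sH X$. Thus $\Hom_{H_t^f}(\sH X,M)=\Hom(X,M)$.

\section{Parabolic category $\cO$ for the Yangian}\label{sec:O}

\subsection{Structure of the category}
Condition (O1) says that $W$ has degree $t$ and is a sum of polynomial $\gl(U)$-modules. The $E_{0j}$ with $j\geq1$ lower $|\alpha|$, so they act locally nilpotently. Hence the objects of $\cO^f_{t,V}$, viewed as $\gl(V)$-modules, lie in the category $\cO^{\mathfrak p}_{t,V}$ of \cite{EA1,EA2}. In particular they have finite length over $\gl(V)$. Both $\bO^f_{t,V}$ and $\cO^f_{t,V}$ are closed under subquotients. A module $W\in\bO^f_{t,V}$ is polynomial exactly when $W_\alpha=0$ for all $\alpha\in\Lambda$.

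If $m<\infty$, each $W\in\cO^f_{t,V}$ is a quotient of $\Sym(U)\otimes W^0$ for a finite-dimensional $\gl(U)$-module $W^0$. So its weight multiplicities are bounded by $\dim W^0$.

If $f(u)=u$, then (O2) says that $T_{ij}(u)=\delta_{ij}+E_{ij}/u$. Condition (O3) then holds with $P=u(u+1)\cdots(u+\alpha_j-1)$. So in this case $\cO^f_{t,V}=\cO^{\mathfrak p}_{t,V}$.

\begin{lemma}\label{lem:rational}
If $1\le m<\infty$, every $W\in\cO^0_{t,V}$ lies in $\cO^f_{t,V}$ for some $f\neq0$.
\end{lemma}
\begin{proof}
The weight spaces are finite-dimensional. So by (O3), the series $T_{11}(u)w$ is rational for each $w\in W$. By \eqref{eq:adj}, each $T_{ij}(u)$ is a combination of iterated commutators of $T_{11}(u)$ with elements of $\gl(V)$. Hence all $T_{ij}(u)w$ are rational. Choose $f$ clearing their denominators for $w$ in a finite set of $\gl(V)$-generators. By \eqref{eq:adj}, the vectors $w$ for which all $f(u)T_{ij}(u)w$ are polynomial form a $\gl(V)$-submodule. This submodule is $W$.
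\end{proof}

\subsection{A spanning set for cyclic modules}
Let $B$ be the associative algebra with basis $E_{ij}z^r$, and let $\fb=\gl(V)[z]$ be its Lie algebra. Let $b\in\fb$ act on $\Sym(B)$ as the sum of two operators: multiplication by $b$, and the derivation extending $b'\mapsto bb'$. This is a representation of $\fb$. By the PBW theorem, applying $\mathcal U(\fb)$ to $1$ gives a linear bijection $\mathcal U(\fb)\to\Sym(B)$. Let $\Phi$ be its inverse. This is a form of Olshanski's special symmetrization \cite{O}.

Thus $\Phi(b_1,\dots,b_k)$ is symmetric and multilinear, $\Phi(\emptyset)=1$, and
\begin{equation}\label{eq:rec}
\Phi(b,b_1,\dots,b_k)=b\,\Phi(b_1,\dots,b_k)-\sum_s\Phi(b_1,\dots,bb_s,\dots,b_k).
\end{equation}
Induction on $k$ gives two further properties. First,
\begin{equation}\label{eq:equiv}
[b,\Phi(b_1,\dots,b_k)]=\sum_s\Phi(b_1,\dots,[b,b_s],\dots,b_k).
\end{equation}
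Second, on the $n$-th tensor power of a module over the algebra $B$,
\begin{equation}\label{eq:distinct}
\Phi(b_1,\dots,b_k)=\sum_{p_1,\dots,p_k\text{ distinct}}b_1^{(p_1)}\cdots b_k^{(p_k)} .
\end{equation}

The elements $\Phi(\bm)$, for finite multisets $\bm$ of elements $E_{ij}z^r$, form a homogeneous basis of $\mathcal U(\fb)$. Write $\Phi(\bm)$ as a homogeneous non-commutative polynomial in the $E_{ij}z^r$, and replace each $E_{ij}z^r$ by $T_{ij}^{(r+1)}$. This gives a lift $\widetilde\Phi(\bm)\in Y$.

\begin{definition}
A multiset $\bm$ is \emph{$\alpha$-admissible} if
\begin{itemize}
\item all its elements $E_{ij}z^r$ have $r<\ell$;
\item it contains no element $E_{jj}z^0$, $j\ge0$;
\item for each $j\ge1$, at most $\alpha_j$ of its elements have column index $j$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:span}
Let $W\in\bO^f_{t,V}$ be generated by $w\in W_\alpha$. Then $W$ is spanned by the vectors $\widetilde\Phi(\bm)w$ with $\bm$ $\alpha$-admissible.
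\end{proposition}
The proof is in Appendix \ref{app:span}.

\section{Complex tensor powers and the Drinfeld functor}\label{sec:functor}

\subsection{Definition of the functor}
Identify a colouring $c$ with the tensor $v_{c(1)}\otimes\dots\otimes v_{c(n)}$, and put $\Vt=\bigoplus_\alpha C^\alpha$. By (I2) there are morphisms
\[
\Vt\to\fh\otimes\Vt,\qquad c\mapsto\sum_pe_p\otimes E_{ij}^{(p)}c .
\]
Composing with $\fh\to\mathbf 1$ gives an action of $\gl(V)$. This is the complex tensor power of \cite[Section 6]{EA1}, by (I1) and the comparison with $V^{\otimes n}$ made there.

For an $H_t^f$-module $M$, composing instead with $y_p^r:\fh\otimes M\to M$ gives a meaning to \eqref{eq:drinfeld} as an endomorphism of $M\otimes\Vt$. So the symbols $T_{ij}^{(r)}$ act, naturally in $M$, on
\[
F(M)=\Hom(\mathbf 1,M\otimes\Vt)=\bigoplus_\alpha\Hom(C^\alpha,M).
\]
The action of $\gl(V)$ does not involve $y$, and $F$ commutes with direct sums. Put $Q_\alpha=F(\sH C^\alpha)$, and let $\iota_\alpha\in Q_\alpha$ be the inclusion $C^\alpha\to\sH C^\alpha$.

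\begin{proposition}\label{prop:functor}
We have $F(M)\in\bO^f_{t,V}$, with $F(M)_\alpha=\Hom(C^\alpha,M)$. If $M\in\Rab(H_t^f)$, then $F(M)\in\cO^f_{t,V}$.
\end{proposition}
\begin{proof}
The relations \eqref{eq:rtt} and (O1)--(O3) assert that certain non-commutative polynomials $x$ in the $T_{ij}^{(r)}$, with coefficients in $\bC[\tau]$, kill $\Hom(C^\alpha,M)$ at $\tau=t$. Each element of this space is the image of $\iota_\alpha$ under $F(\psi)$, for a module map $\psi:\sH C^\alpha\to M$. So it suffices to show that $x\iota_\alpha=0$. By Proposition \ref{prop:pbw}, $x\iota_\alpha$ is the specialization of a morphism in $\mathcal C$. By Section \ref{sec:classical} this morphism vanishes in all large ranks. Now apply (I1).

If $M\in\cD_t$, then $F(M)=\Hom(M^*,\Vt)$ as a $\gl(V)$-module. This lies in $\cO^{\mathfrak p}_{t,V}$, by \cite[Section 7]{EA1} for $m<\infty$ and by \cite{EA2} for $m=\infty$.
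\end{proof}

\subsection{Images of the free modules}

\begin{proposition}\label{prop:basis}
The vectors $\widetilde\Phi(\bm)\iota_\alpha$, with $\bm$ $\alpha$-admissible, form a basis of $Q_\alpha$.
\end{proposition}
\begin{proof}
The space $Q_\alpha=\bigoplus_{d,\beta}\Hom(\mathbf 1,\sA_d\otimes C^\alpha\otimes C^\beta)$ has an orbit basis. In large rank $n$, the orbit of a triple $(\prod_p\bar y_p^{r_p},c,c')$ is determined by the multiset of the $n$ elements $E_{c'(p)c(p)}z^{r_p}$. Delete from it all elements $E_{jj}z^0$; their multiplicities can be recovered from $\alpha$ and $n$. This identifies the orbits with the $\alpha$-admissible multisets $\bm$. Let $o_\bm$ be the corresponding basis vector. Its degree $d(\bm)$ is the total $z$-degree of $\bm$.

By Proposition \ref{prop:pbw}(a), $T_{ij}^{(r+1)}$ raises the degree by at most $r$, with leading part $\sum_p\bar y_p^r\otimes E_{ij}^{(p)}$. So $\widetilde\Phi(\bm)\iota_\alpha$ has degree at most $d(\bm)$. In rank $n$, its component of degree $d(\bm)$ is obtained by applying \eqref{eq:distinct} to $\iota_\alpha=\sum_c1\otimes c\otimes c$. The result is $\bm!\,o_\bm$, where $\bm!$ is the product of the factorials of the multiplicities in $\bm$. By (I1) the same holds at $\tau=t$. The coefficient $\bm!$ is non-zero and independent of $t$, so the claim follows by triangularity.
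\end{proof}

\begin{theorem}\label{th:rep}
For $W\in\bO^f_{t,V}$, evaluation at $\iota_\alpha$ is an isomorphism $\Hom_Y(Q_\alpha,W)\to W_\alpha$.
\end{theorem}
\begin{proof}
The map is injective because $\iota_\alpha$ generates $Q_\alpha$. Given $w\in W_\alpha$, let $N\subset Q_\alpha\oplus W$ be the submodule generated by $(\iota_\alpha,w)$. The spanning set of $N$ from Proposition \ref{prop:span} projects to the basis of Proposition \ref{prop:basis}. So $N\to Q_\alpha$ is bijective, and $N$ is the graph of a homomorphism sending $\iota_\alpha$ to $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:schur}]
For any module $M$, the functor $F$ gives a bijection
\begin{equation}\label{eq:yoneda}
\Hom_{H_t^f}(\sH C^\alpha,M)\ \xrightarrow{\ \sim\ }\ \Hom_Y(Q_\alpha,F(M)),
\end{equation}
since both sides equal $\Hom(C^\alpha,M)$. The functors $W\mapsto W_\alpha$ are exact, commute with sums, and vanish simultaneously only on $W=0$. So the $Q_\alpha$ are projective generators, and Lemma \ref{lem:serre} applies with zero kernel.
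\end{proof}

\begin{remark}
Let $t=n\in\bZ_+$ and $m<\infty$. Impose (O3) for $j=0$ as well, with $\alpha_0=n-|\alpha|\in\bZ_+$. The proof of Proposition \ref{prop:span} then also bounds column $0$ by $\alpha_0$, and the remaining multisets index the orbits in rank $n$. The same argument therefore shows that these conditions, with $f=0$, characterize the modules over the degenerate affine Schur algebra, for every $\dim V$. Brundan and Ivanov \cite{BI} give a presentation of this algebra for $\dim V>n$ and conjecture one in general. We make no claim about their particular list of relations.
\end{remark}

\section{Schur--Weyl duality in complex rank}\label{sec:duality}

\subsection{Case of arbitrary modules}

\begin{proof}[Proof of Theorem \ref{th:main}(c)]
For $\alpha\in\Lambda$, the functor $\Hom_{H_t^f}(\sH C^\alpha,\cdot\,)=\Hom(C^\alpha,\cdot\,)$ is exact by Lemma \ref{lem:proj}, and it commutes with sums. Apply Lemma \ref{lem:serre} to these objects $\sH C^\alpha$ in $\Mod(H_t^f)$, and to the objects $Q_\alpha$, $\alpha\in\Lambda$, in $\bO^f_{t,V}$. By \eqref{eq:yoneda}, the two categories $\mathcal S$ are identified, and the two functors $h$ satisfy $h\circ F\cong h$.

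On the Yangian side, $\Ker h$ consists of the polynomial modules. So $h$ identifies $\widehat\bO^f_{t,V}$ with the category of $\mathcal S$-modules. Under this identification $\widehat F$ is the functor $h$ of the Hecke side. Hence $\widehat F$ is exact and induces an equivalence $\Mod(H_t^f)/\Ker\widehat F\to\widehat\bO^f_{t,V}$.

Let $m=\infty$. Then $\Ker\widehat F=0$ by Lemma \ref{lem:proj}. To see that $F$ itself is fully faithful, it suffices to show that no $F(M)$ has a non-zero polynomial submodule. Indeed, $\Hom_Y(F(M'),F(M))$ then injects into the space of morphisms in the quotient category, which is $\Hom_{H_t^f}(M',M)$.

Let $w:C^\alpha\to M$ be non-zero. Apply Lemma \ref{lem:proj} to the image of $w$. We obtain $\beta\in\Lambda$ and $g:C^\beta\to C^\alpha$ with $wg\ne0$. The vector $wg$ lies in the image of the map $Q_\alpha\to F(M)$ defined by $w$, and this image is $Yw$. So $Yw$ is not polynomial.
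\end{proof}

\subsection{Case of modules of finite length}
It remains to lift objects of $\cO^f_{t,V}$ to Hecke modules which lie in $\cD_t$. The difficulty is that for $m<\infty$ the functor $\widehat F$ kills infinitely many simple objects of $\cD_t$. The next lemma, proved in Appendix \ref{app:finite}, deals with this.

\begin{lemma}\label{lem:finite}
Let $f\neq0$ and $1\le m<\infty$. Let $N$ be a quotient module of $\sH C^\alpha$, and let $N_d$ be the image of $\sA_{\le d}\otimes C^\alpha$. Suppose that there is $d_0$ with $\Hom(C^\beta,N_d/N_{d-1})=0$ for all $\beta\in\Lambda$ and $d\geq d_0$. Then $N=N_d$ for large $d$. In particular $N\in\cD_t$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}(a),(b)]
By part (c), Proposition \ref{prop:functor} and \eqref{eq:ff}, only essential surjectivity is left to prove. Let $W\in\cO^f_{t,V}$. If $m<\infty$, Lemma \ref{lem:rational} allows us to assume that $f\ne0$, since every $H_t^f$-module is an $H_t^0$-module.

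Choose weight vectors $w_i\in W_{\alpha^i}$, $1\le i\le r$, which generate $W$ over $\gl(V)$. They give a presentation
\[
\bigoplus_jQ_{\beta^j}\longrightarrow\bigoplus_{i=1}^rQ_{\alpha^i}\longrightarrow W\longrightarrow0 .
\]
By \eqref{eq:yoneda} the first map is $F(\psi)$ for a morphism $\psi$ of free modules. Put $M=\operatorname{Coker}\psi$. We get a map $\eta:W\to F(M)$. It is bijective on the weight spaces indexed by $\Lambda$, because $F(\,\cdot\,)_\beta$ is exact for $\beta\in\Lambda$. So $\eta$ becomes an isomorphism after localization, and it remains to show that $M\in\cD_t$.

Suppose $m=\infty$. Let $M_0\in\cD_t$ be the sum of the images of the maps $\eta(w_i):C^{\alpha^i}\to M$. Then $F(M_0)$ is a $\gl(V)$-submodule containing the $\eta(w_i)$, hence containing $\eta(W)$. So $\Hom(C^\beta,M/M_0)=0$ for all $\beta\in\Lambda$, and $M=M_0$ by Lemma \ref{lem:proj}.

Suppose $m<\infty$. Let $N\subset M$ be the image of one of the $\sH C^{\alpha^i}$, filtered as in Lemma \ref{lem:finite}. The subspaces $\eta^{-1}(F(N_d))$ form an increasing chain of $\gl(V)$-submodules of $W$, so they stabilize. Hence $F(N_d)_\beta=F(N_{d-1})_\beta$ for all $\beta\in\Lambda$ and all large $d$. Since these $C^\beta$ are projective, Lemma \ref{lem:finite} applies and gives $N\in\cD_t$. Finally, $M$ is the sum of $r$ such submodules.
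\end{proof}

\begin{remark}\label{rem:dim1}
Part (a) fails for $\dim V=1$, $f=0$ and $t\notin\bZ_+$. If $M\in\Rab(H_t^0)$, the morphisms $y_p^r$ lie in the finite-dimensional space $\Hom(\fh\otimes M,M)$. So $M$ has finite level, and $T_{00}(u)$ acts on $F(M)$ as a rational function. But every series $1+tu^{-1}+\cdots$ defines a one-dimensional object of $\cO^0_{t,V}=\widehat\cO^0_{t,V}$.
\end{remark}

\subsection{Simple objects}
Let $f=0$ and $1\le m<\infty$. Let $\lambda=(\lambda_0(u),\dots,\lambda_m(u))$ be a tuple of series in $1+u^{-1}\bC[[u^{-1}]]$. Denote by $L(\lambda)$ the simple $Y$-module generated by a vector which is killed by $T_{ij}(u)$ for $i<j$, and on which $T_{ii}(u)$ acts by $\lambda_i(u)$. These modules are pairwise non-isomorphic. We use the following facts; see \cite[Sections 3.2--3.4 and 6.5]{Mo}.
\begin{enumerate}[label=(Y\arabic*)]
\item (Drinfeld) $L(\lambda)$ is finite-dimensional if and only if $\lambda_i/\lambda_{i+1}\in\mathcal R_0$ for $0\le i<m$.
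\item $L(\lambda\mu)$ is a subquotient of $L(\lambda)\otimes L(\mu)$. The evaluation module $(\bigwedge^kV)(c)$ is a subquotient of a tensor product of $k$ modules $V(b)$.
\item (Tarasov) Let $m=1$ and $\lambda_0/\lambda_1=\prod_i(u+a_i)/(u+b_i)$. After suitably renumbering the $a_i$ and the $b_i$, the module $L(\lambda)$ is the tensor product of a one-dimensional module and the evaluation modules at $0$ of the simple $\gl_2$-modules with highest weights $(a_i,b_i)$.
\end{enumerate}

\begin{lemma}\label{lem:tensor}
If $W\in\cO^0_{t,V}$ and $b\in\bC$, then $W\otimes V(b)\in\cO^0_{t+1,V}$.
\end{lemma}
\begin{proof}
Only (O3) needs checking. Fix $j\geq1$ and a weight space $N$ of $W\otimes V(b)$ on which $E_{jj}=k$. Let $N'$ be its intersection with $W\otimes\operatorname{span}(v_i:i\ne j)$. By the coproduct formula, $T_{jj}(u)$ preserves $N'$ and acts there as $T_{jj}(u)\otimes1$. On $N/N'$ it acts as $T_{jj}(u)\frac{u-b+1}{u-b}$. So $J_{j,k}$ kills both $N'$ and $N/N'$.

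The characters of $Z_j/J_{j,k}$ correspond to monic polynomials of degree $k$. Those occurring in $N/N'$ vanish at $b$, while those occurring in $N'$ do not depend on $b$. So for all but finitely many $b$ the extension of $Z_j$-modules splits, and $J_{j,k}N=0$. This condition is polynomial in $b$, so it holds for all $b$.
\end{proof}

\begin{proposition}\label{prop:simples}
The simple objects of $\cO^0_{t,V}$ are the modules $L(\lambda)$ with
\[
\lambda_0/\lambda_1=R\in\mathcal R,\qquad\lambda_i/\lambda_{i+1}=P_i(u+1)/P_i(u)\quad(1\le i\le m),
\]
where $\lambda_{m+1}=1$, the $P_i$ are monic, and \eqref{eq:degree} holds. Such a module is finite-dimensional if and only if $R\in\mathcal R_0$.
\end{proposition}
\begin{proof}
Let $W$ be simple. A maximal weight space of $W$ is finite-dimensional and is killed by the $T_{ij}(u)$ with $i<j$. The $T_{ii}(u)$ commute on it, so $W=L(\lambda)$ for some $\lambda$. The $Y(\gl(U))$-module generated by the highest vector is finite-dimensional, so (Y1) gives $P_1,\dots,P_{m-1}$. Condition (O3) for $j=m$ gives $P_m$. Equation \eqref{eq:degree} says that $\sum_i E_{ii}$ acts by $t$.

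By Lemma \ref{lem:rational}, $R=\lambda_0/\lambda_1$ is rational. The $Y(\gl_2)$-module $L(\lambda_0,\lambda_1)$ is a subquotient of the module generated by the highest vector, so its weight multiplicities are bounded. Hence at most one of its factors in (Y3) is infinite-dimensional. A finite-dimensional factor has $a_i-b_i\in\bZ_+$, and then $(u+a_i)/(u+b_i)\in\mathcal R_0$. So $R\in\mathcal R$.

Conversely, write $R=\frac{u-a}{u-b}\cdot\frac{P_0(u+1)}{P_0(u)}$. Let $N$ be the simple $\gl(V)$-module with highest weight $(b-a,0,\dots,0)$. Then $N(b)\in\cO^0_{b-a,V}$. The tuple $\lambda$ is the product of the highest weight of $N(b)$ and those of the modules $(\bigwedge^{i+1}V)(c)$, where $0\le i\le m$ and $c$ runs over the roots of $P_i$ with multiplicity. By (Y2) and Lemma \ref{lem:tensor}, $L(\lambda)\in\cO^0_{t,V}$. The last claim is (Y1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:simple}]
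By Theorem \ref{th:main}(a), the simple modules $M$ with $\widehat F_V(M)\neq0$ correspond bijectively to the infinite-dimensional simple objects of $\cO^0_{t,V}$. The object attached to $M$ is the unique infinite-dimensional composition factor of $F_V(M)$. By Proposition \ref{prop:simples}, these objects are labelled by the sequences in the theorem which have $P_i=1$ for $i>m$. By Lemma \ref{lem:proj}, every simple $M$ has $\widehat F_V(M)\ne0$ once $m$ is large. It remains to compare the labels for different $m$.

Let $V\subset V'$, and let $L(\lambda')$ be the infinite-dimensional factor of $F_{V'}(M)$, with label $(R,P_1,\dots)$. The module $F_V(M)$ is obtained from $F_{V'}(M)$ by keeping only the weights $\alpha$ with $\alpha_j=0$ for $j>m$. This truncation is exact and preserves finite-dimensionality.

If $P_i\ne1$ for some $i>m$, then all weights of $L(\lambda')$ have $\sum_{j>m}\alpha_j>0$, and so $\widehat F_V(M)=0$. Otherwise the truncation of $L(\lambda')$ contains the highest vector. It then has the subquotient $L(\lambda'_0,\dots,\lambda'_m)$, which is infinite-dimensional and has the same label.
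\end{proof}

\appendix
\section{Proofs of Propositions \ref{prop:pbw}, \ref{prop:span} and Lemma \ref{lem:finite}}\label{app}

\subsection{Proof of Proposition \ref{prop:pbw}}\label{app:pbw}
Let $\sT=\bigoplus_d\fh^{\otimes d}$; in rank $n$ its basis consists of words. Equip $\sT\otimes X$ with the map $y$ which prefixes a letter. This is the free pair $(M,y)$ on $X$. Let
\[
\partial:\sT\otimes(\fh^{\otimes2}\oplus\fh)\otimes\sT\otimes X\longrightarrow\sT\otimes X
\]
apply the two relations \eqref{eq:hecke} to $\sT\otimes X$ and then prefix a word. For $f=0$ we omit the summand $\fh$. The morphism $\partial$ is defined in $\mathcal C$. At $\tau=t$, and in each rank, its image is the smallest $y$-stable subobject containing the images of the relations. So its cokernel is the free Hecke module on $X$.

Give the two relations the degrees $2$ and $\ell$. Then $\partial=\partial_0+(\text{lower terms})$, where $\partial_0$ is defined by the relations $y_py_q-y_qy_p$ and $y_p^\ell$. Let $\sigma:\sA\otimes X\to\sT\otimes X$ be symmetrization of monomials. Let $\pi_0:\sT\otimes X\to\sA\otimes X$ send a word to its monomial.

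We claim that there is a degree-preserving $\kappa_0$ with $\sigma\pi_0+\partial_0\kappa_0=1$. For a word $w$ of length $d$ and $g\in S_d$, a fixed reduced expression for $g$ writes $w-gw$ as a sum of commutator relations. If no letter of $w$ occurs $\ell$ times, average over $g$. Otherwise choose $g$ which moves $\ell$ equal letters to the front; then $gw$ is itself a relation. These choices can be made to depend only on which letters of $w$ coincide. So they define $\kappa_0$ by (I2).

The morphism $\nu=1-\sigma\pi_0-\partial\kappa_0$ strictly lowers the degree. Put $\pi=\pi_0\sum_{i\geq0}\nu^i$ and $\kappa=\kappa_0\sum_{i\geq0}\nu^i$. Then
\[
\sigma\pi+\partial\kappa=1 .
\]
So in rank $n$, $\sigma$ maps $\sA\otimes X$ onto $\operatorname{Coker}\partial=H_n^f\otimes_{S_n}X$. This map is bijective by the basis theorem. For $\ell<\infty$ this follows by comparing dimensions, and for $\ell=\infty$ because $y_p$ and $x_p$ have the same leading term. Therefore $\pi\sigma=1$ and $\pi\partial=0$ in every rank, and hence in $\mathcal C$ by (I1).

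These three identities exhibit $\pi$ as a cokernel of $\partial$, and they survive every specialization. The required action on $\sA\otimes X$ is $\pi\circ y\circ(1\otimes\sigma)$. Its leading term is multiplication by $\bar y_p$, since $\pi$ has leading term $\pi_0$. \qed

\subsection{Proof of Proposition \ref{prop:span}}\label{app:span}
Filter $W$ by the subspaces $Y_{\le d}w$, and put $G=\gr W$. This is a graded $\fb$-module generated by the class $\bar w$. It satisfies (O1), and by (O2) the ideal $z^\ell B$ acts on it by zero. It suffices to show that the vectors $\Phi(\bm)\bar w$ with $\bm$ admissible span $G$.

\emph{Step 1.} Fix $j\geq1$ and $k\geq0$. Let $G_{\le k}$ be the sum of the eigenspaces of $E_{jj}$ with eigenvalues at most $k$. Put
\[
K=\{\xi\in\Sym^{k+1}(BE_{jj}):\ \Phi(\xi)G_{\le k}=0\}.
\]
We show that $K$ contains every monomial $\xi$ in the elements $E_{ij}z^r$. Let $a(\xi)$ be the number of factors with $i\ne j$, and let $e(\xi)$ be the number of factors equal to $E_{jj}z^0$.

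Suppose $a(\xi)=0$, and let $k'\le k$. By \eqref{eq:distinct}, $\gr\phi_{k'}$ sends $\Phi(\xi)$ to a sum over $k+1$ distinct indices among $k'$, which is zero. By \eqref{eq:grJ}, $\Phi(\xi)$ is the symbol of an element of $J_{j,k'}$. So by (O3) it kills the eigenspace of $G$ with eigenvalue $k'$. Thus $\xi\in K$.

In general we use induction on $a(\xi)$ and, for fixed $a(\xi)$, descending induction on $e(\xi)\le k+1$. Write $\xi=\xi'\cdot b$ with $b=E_{ij}z^r$ and $i\neq j$. The element $b$ preserves $G_{\le k}$, so $K$ is stable under $\operatorname{ad}b$ by \eqref{eq:equiv}. We have $[b,E_{jj}z^s]=E_{ij}z^{r+s}$, and $[b,E_{i'j}z^s]=0$ for $i'\neq j$. The monomial $\xi'\cdot E_{jj}$ lies in $K$ by induction, and
\[
\operatorname{ad}b\,(\xi'\cdot E_{jj})=(e(\xi)+1)\,\xi+\big(\text{monomials $\zeta$ with $a(\zeta)=a(\xi)$, $e(\zeta)=e(\xi)+1$}\big).
\]
Hence $\xi\in K$.

\emph{Step 2.} Let $I\subset B$ be a left ideal such that $\Phi(b_0,\dots,b_k)\bar w=0$ whenever all $b_s$ lie in $I$. Then $\Phi(b_1,\dots,b_r)\bar w=0$ whenever at least $k+1$ of the $b_s$ lie in $I$. This follows by induction on $r$. For $r>k+1$, apply \eqref{eq:rec}, choosing $b$ so that at least $k+1$ of the other arguments lie in $I$.

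By Step 1 we may take $I=BE_{jj}$ and $k=\alpha_j$, for any $j\geq1$. We may also take $I=z^\ell B$ and $k=0$. So $\Phi(\bm)\bar w=0$ unless $\bm$ satisfies the first and third conditions of admissibility.

\emph{Step 3.} Let $j\ge0$, and let $\rho$ be the number of elements of $\bm$ with row index $j$. By \eqref{eq:rec},
\[
\Phi(E_{jj},\bm)\bar w=(E_{jj}-\rho)\Phi(\bm)\bar w .
\]
This is a scalar multiple of the weight vector $\Phi(\bm)\bar w$. So all elements $E_{jj}z^0$ can be removed from $\bm$. \qed

\subsection{Proof of Lemma \ref{lem:finite}}\label{app:finite}
Put $G_d=N_d/N_{d-1}$ and $G=\bigoplus_d G_d$. By Proposition \ref{prop:pbw}(a), $G$ is a graded quotient of the $\sA$-module $\sA\otimes C^\alpha$. We must show that $G_d=0$ for large $d$. This is clear for $\ell=1$, so let $\ell\geq2$.

Add one more colour, by putting $V'=V\oplus\bC v_{m+1}$. Consider the operators
\[
\xi_j=\sum_p\bar y_p\otimes E_{j0}^{(p)}\quad(j=1,\ m+1),\qquad D=\sum_p1\otimes E_{m+1,1}^{(p)}
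\]
on $\sA\otimes C^\alpha\otimes V'^{\underline\otimes t}$. By (I1), $[\xi_1,\xi_{m+1}]=0$ and $[D,\xi_1]=\xi_{m+1}$. These operators descend to $G\otimes V'^{\underline\otimes t}$, and so they act on $F_{V'}(G)$. There we have
\[
D\xi_1^{a+1}=(a+1)\xi_{m+1}\xi_1^a+\xi_1^{a+1}D .
\]
Hence $\xi_1^ax=0$ implies $\xi_1^{a+1}Dx=0$.

Let $\bar\iota\in F_{V'}(G)$ be the image of $\iota_\alpha$. The vector $\xi_1^a\bar\iota$ lies in $\Hom(C^\beta,G_a)$, where $\beta=(\alpha_1+a,\alpha_2,\dots,\alpha_m)$. For large $a$ we have $\beta\in\Lambda$, and this space is zero by hypothesis. Fix such an $a$, and put $k=a+\alpha_1$. Applying the previous paragraph $\alpha_1$ times, we get
\begin{equation}\label{eq:nilp}
\xi_1^kD^{\alpha_1}\bar\iota=0 .
\end{equation}

Put $\gamma=(k,\alpha_2,\dots,\alpha_m,\alpha_1)$. A colouring of type $\gamma$ is the same as a pair $(S,c)$, where $c$ has type $\alpha$ and $S\subset c^{-1}(0)$ has $k$ elements: rename the colour $1$ of $c$ as $m+1$, and give $S$ the colour $1$. By (I1), $\xi_1^kD^{\alpha_1}\iota_\alpha$ is $k!\,\alpha_1!$ times the morphism
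\[
C^\gamma\to\sA_k\otimes C^\alpha,\qquad(S,c)\mapsto\bar y_S\otimes c,\qquad\bar y_S=\prod_{p\in S}\bar y_p .
\]
By \eqref{eq:nilp}, the composite of this morphism with the projection to $G$ is zero. Since $G$ is an $\sA$-module quotient, the same holds for
\[
\mu_d:\sA_{d-k}\otimes C^\gamma\to\sA_d\otimes C^\alpha,\qquad w\otimes(S,c)\mapsto w\bar y_S\otimes c .
\]

Let $d>(\ell-1)(k+|\alpha|)$, and let $w\otimes c$ be a basis vector of $\sA_d\otimes C^\alpha$. All exponents in $w$ are less than $\ell$, so $w$ involves at least $k$ variables of colour $0$. Send $w\otimes c$ to the average of $(w/\bar y_S)\otimes(S,c)$ over all $k$-element sets $S$ of such variables. By (I2) this defines a morphism, and by (I1) it is a section of $\mu_d$. So $\mu_d$ is an epimorphism at $\tau=t$, and $G_d=0$. \qed

\end{document}
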